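\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fG}{f_{\mathrm{G}}}
\newcommand{\gG}{g_{\mathrm{G}}}
\allowdisplaybreaks

\begin{document}

\title{Fourth-Order Asymptotics of Variable-Length Compression Allowing Errors Under Optimal Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a vanishing remainder, the minimum average length of a code without prefix constraints for a memoryless source on a countable alphabet when an error probability $\eps$ is tolerated. The expansion is uniform over $0\le\eps\le1$ and covers lattice and nonlattice sources. Its constant-order term oscillates exactly when the information density is lattice with a rational span. Sakai, Yavas, and Tan had obtained the expansion up to a bounded remainder, for fixed $\eps>0$, assuming an exponential moment of the information density. We need only a third moment, and only a second moment when $\eps=0$. We prove that both conditions are necessary, even for a bounded remainder, and that our vanishing remainder admits no general rate. We also give a one-shot formula that is accurate to within an absolute constant. It extends the third-order expansion to sources with memory.
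\end{abstract}

\section{Introduction}

A variable-length code can be shortened by dropping the prefix condition and by allowing the decoder to err. Let $L^*(\eps\mid X^n)$ be the least average length of a binary code, not necessarily prefix-free, that reproduces $n$ i.i.d.\ copies $X^n$ of a source $X$ with error probability at most $\eps$. Write $H$ and $V>0$ for the entropy and the varentropy of $X$ in bits. For finite alphabets, Szpankowski and Verd\'u \cite{SV} proved that
\begin{equation}
L^*(0\mid X^n)=nH-\tfrac12\log n+\OO(1).\label{eq:SV}
\end{equation}
For general $\eps$, the first-order rate $(1-\eps)H$ goes back to Koga and Yamamoto \cite{KY}. Assuming that the information density $-\log P_X(X)$ has a finite third moment, Kostina, Polyanskiy, and Verd\'u \cite{KPV} showed that
\begin{equation}
L^*(\eps\mid X^n)=n(1-\eps)H-\sqrt{nV}\,\fG(\eps)+\OO(\log n),\label{eq:KPV}
\end{equation}
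where $\fG(\eps)$ is the standard Gaussian density at its $\eps$-quantile. Sakai, Yavas, and Tan \cite{SYT} then identified the logarithmic term: for fixed $\eps>0$,
\begin{equation}
L^*(\eps\mid X^n)=n(1-\eps)H-\sqrt{nV}\,\fG(\eps)-\frac{1-\eps}{2}\log n+\OO(1).\label{eq:SYT}
\end{equation}
Their proof uses moderate and strong large deviations, and it requires Cram\'er's condition, that is, an exponential moment of the information density. Two questions remain. What is the $\OO(1)$ term in \eqref{eq:SYT}? For which sources are \eqref{eq:SV} and \eqref{eq:SYT} true?

\subsection{Contributions of This Study}

We answer both questions. Theorem~\ref{th:main} replaces the $\OO(1)$ term in \eqref{eq:SYT} by an explicit expression plus $\oo(1)$. The expansion is uniform on $[0,1]$, so $\eps$ may depend on $n$ in any way. It assumes a finite third moment, and at $\eps=0$ only a finite varentropy.

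Theorem~\ref{th:sharp} shows that this is best possible. Among sources of finite entropy, \eqref{eq:SV} holds if and only if $V<\infty$. Among sources of finite varentropy, \eqref{eq:SYT} holds at two distinct values of $\eps\in(0,1)$ if and only if the third moment is finite. Without that moment we find the exact order of the remainder, and the coefficient of $\log n$ can change. Moreover, the $\oo(1)$ term can decay arbitrarily slowly, even for Bernoulli sources.

Finally, Theorem~\ref{th:oneshot} determines the one-shot limit of every discrete source of finite entropy to within an absolute constant. It gives a version of \eqref{eq:SYT} with an explicit remainder, and it applies to non-identically distributed and Markov sources.

\subsection{Related Works}

\subsubsection{Constant Terms in Source Coding}
For $\eps=0$ and Bernoulli sources, Szpankowski \cite{Szp} found the constant-order term and showed that it converges or oscillates according to an arithmetic condition. Corollary~\ref{cor:osc} extends that dichotomy. For $\eps=0$ and nonlattice sources on finite alphabets, a constant is stated in \cite{SV}; we correct its value in Remark~\ref{rem:SV}. For fixed-length codes with a fixed error probability, constant terms were studied by Strassen \cite{Str} and Hayashi \cite{Hay}, and our pointwise estimates \eqref{eq:locnon} and \eqref{eq:loclat} are of the same kind. The idea of integrating fixed-length limits over the error probability appears in \cite{SV,KV,SYT}. We know of no earlier determination of the constant term of $L^*(\eps\mid X^n)$ for $0<\eps<1$.

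\subsubsection{One-Shot Bounds}
The bounds of Wyner \cite{Wyn} and of Alon and Orlitsky \cite{AO}, and their extension to $\eps>0$ in \cite{KPV}, leave a gap that is logarithmic in the entropy. It is classical that the saving of a one-to-one code is at most the entropy of its length. Theorem~\ref{th:oneshot} is a two-sided statement of this type in terms of the information density.

\subsubsection{Rates in the Central Limit Theorem}
Edgeworth corrections in the mean go back to Esseen \cite{Ess}, and necessary conditions for the rate $n^{-1/2}$ to Ibragimov \cite{Ibr}. Our Lemma~\ref{lem:cutoff} adapts Hall's leading-term method \cite{Hall} to integrated quantile functions.

\subsection{Paper Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:vl} states the results. Section~\ref{sec:proof} derives Theorem~\ref{th:main} and the necessity of its hypotheses from two lemmas. Section~\ref{sec:rank} studies the rank of a source sequence, and proves Theorem~\ref{th:oneshot} and the first of those lemmas. Section~\ref{sec:end} lists open problems. The remaining proofs are in the appendices.

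\section{Preliminaries}\label{sec:pre}

\subsection{Sources and Information Measures}

Logarithms $\log$ are to base $2$, and $|I|$ is the Lebesgue measure of $I\subset\mathbb{R}$. For a discrete random variable (r.v.) $Y$, let $\iota(Y)\coloneqq-\log P_Y(Y)$. A \emph{source} is an r.v.\ $X$ on a countable alphabet. We write
\[
H\coloneqq\E[\iota(X)],\qquad V\coloneqq\E[(\iota(X)-H)^2],\qquad T\coloneqq\E[(\iota(X)-H)^3],
\]
and always assume that $H<\infty$ and $V>0$. Since $\iota(X)\ge0$, the condition $T<\infty$ means that $\iota(X)$ has a finite third absolute moment. Put $\iota_n\coloneqq\iota(X^n)$. When $V<\infty$, put
\[
\sigma_n\coloneqq\sqrt{nV},\qquad W\coloneqq\frac{\iota(X)-H}{\sqrt V},\qquad \Delta_n\coloneqq\E\big[W^2\min\{|W|,\sqrt n\}\big].
\]
The positive sequence $\Delta_n$ is nondecreasing, tends to $\E|W|^3$, and is $\oo(\sqrt n)$.

Let $b\coloneqq-\log\max_xP_X(x)>0$. The source is \emph{lattice} if $\iota(X)\in b+d\mathbb{Z}$ almost surely for some $d>0$, and its \emph{span} $d$ is the largest such number. For a nonlattice source we set $d=0$. We call the source \emph{rational} if $d$ is a positive rational number. In that case $m$ denotes the denominator of $d$ in lowest terms.

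\subsection{Gaussian Distributions}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. As in \cite{SYT}, set $\fG(u)\coloneqq\varphi(\Phi^{-1}(u))$ and $\gG(u)\coloneqq\fG(u)\Phi^{-1}(u)$ on $(0,1)$, both extended by zero to the endpoints. The substitution $u=\Phi(z)$ gives
\begin{equation}
\int_0^{1-\eps}\Phi^{-1}(u)\dd u=-\fG(\eps),\qquad
\int_0^{1-\eps}\log\fG(u)\dd u=-\frac{1-\eps}{2}\log(2\pi\e)-\frac{\log\e}{2}\gG(\eps).\label{eq:gauss}
\end{equation}

\subsection{Local Limit Theorems}

\begin{lemma}[{Gnedenko, see \cite[Ch.~VII]{Pet}; Stone \cite{Sto}}]\label{lem:llt}
Let $V<\infty$. For a lattice source, uniformly in $x\in nb+d\mathbb{Z}$,
\[
\sigma_n\PP\{\iota_n=x\}=d\,\varphi\big((x-nH)/\sigma_n\big)+\oo(1).
\]
For a nonlattice source and each fixed $h>0$, uniformly in $x\in\mathbb{R}$,
\[
\sigma_n\PP\{x\le\iota_n<x+h\}=h\,\varphi\big((x-nH)/\sigma_n\big)+\oo(1).
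\]
\end{lemma}

In the nonlattice case it follows that $\sup_x\sigma_n\PP\{\iota_n=x\}\to0$. In both cases,
\begin{equation}
C_0\coloneqq\sup_{n,x}\sigma_n\PP\{x\le\iota_n<x+1\}<\infty.\label{eq:C0}
\end{equation}

\section{Variable-Length Compression}\label{sec:vl}

\subsection{The Fundamental Limit---Revisited}

Let $Y$ be a discrete r.v. A code consists of a stochastic encoder from the alphabet of $Y$ to the finite binary strings, including the empty string, and a stochastic decoder. The quantity $L^*(\eps\mid Y)$ is the infimum of the average lengths of codes with error probability at most $\eps$.

Let $p_1\ge p_2\ge\cdots$ be the masses of $Y$. For $0<u<1$, define
\[
\gamma(u)\coloneqq\min\{k:p_1+\dots+p_k\ge u\},\qquad q(u)\coloneqq-\log p_{\gamma(u)},\qquad\beta(u)\coloneqq\gamma(u)2^{-q(u)}.
\]
Thus $\gamma$ is the quantile function of the rank of $Y$, and $q$ is that of $\iota(Y)$. For $Y=X^n$ we write $\gamma_n,q_n,\beta_n$. The description of the optimal code in \cite[Sec.~II-A]{KPV} says that
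\begin{equation}
L^*(\eps\mid Y)=\int_0^{1-\eps}\lfloor\log\gamma(u)\rfloor\dd u=\int_0^{1-\eps}\lfloor q(u)+\log\beta(u)\rfloor\dd u.\label{eq:L}
\end{equation}
Following \cite{KPV}, we compare this with the mean of the $\eps$-cutoff of $\iota(Y)$, namely
\[
\Lambda(\eps\mid Y)\coloneqq\int_0^{1-\eps}q(u)\dd u.
\]
Denote the remainder in \eqref{eq:SYT} by
\[
R_n(\eps)\coloneqq L^*(\eps\mid X^n)-n(1-\eps)H+\sqrt{nV}\,\fG(\eps)+\frac{1-\eps}{2}\log n.
\]
At $\eps=0$ the term involving $V$ is omitted, so $R_n(0)$ is defined even if $V=\infty$. The result that we improve is the following.

\begin{theorem}[{Sakai, Yavas, and Tan \cite[Th.~3]{SYT}}]
If $\sum_xP_X(x)^\alpha<\infty$ for some $0<\alpha<1$, then $R_n(\eps)=\OO(1)$ for each fixed $0<\eps\le1$. If $X$ has finite support, then $R_n(0)=\OO(1)$.
\end{theorem}

\subsection{Main Results---The Constant Term and Its Optimality}

For $d>0$ and $0\le v\le1$, define
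\[
\xi_d(v)\coloneqq\log\Big(dv+\frac{d}{2^d-1}\Big),\qquad
c(d)\coloneqq\int_0^1\xi_d(v)\dd v=\log\frac{d}{1-2^{-d}}+\frac{d}{2^d-1}-\log\e,
\]
and let $c(0)\coloneqq\lim_{d\to0}c(d)=\log\log\e$. Let $\psi(y)\coloneqq\lfloor y\rfloor-y+\frac12$. For a rational source, put
\begin{equation}
\theta(y)\coloneqq\frac1m\int_0^1\psi\big(my+m\xi_d(v)\big)\dd v,\qquad
\Theta_\eps(y)\coloneqq\int_0^{1-\eps}\theta\big(y+\log\fG(u)\big)\dd u.\label{eq:Theta}
\end{equation}
These functions are continuous, with period $1/m$ and mean zero. For all other sources, put $\theta=\Theta_\eps=0$.

\begin{theorem}\label{th:main}
If $\iota(X)$ has a finite third moment, then
\begin{align}
L^*(\eps\mid X^n)&=n(1-\eps)H-\sqrt{nV}\,\fG(\eps)-\frac{1-\eps}{2}\log n\notag\\
&\qquad+\Gamma(\eps)+\Theta_\eps\big(nb-\tfrac12\log(nV)\big)+\oo(1)\label{eq:main}
\end{align}
as $n\to\infty$, uniformly in $0\le\eps\le1$, where
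\[
\Gamma(\eps)\coloneqq(1-\eps)\Big(c(d)-\frac12\log(4\pi\e V)\Big)+\Big(\frac{T}{6V}-\frac{\log\e}{2}\Big)\gG(\eps).
\]
At $\eps=0$ the term containing $T$ is absent, and \eqref{eq:main} holds whenever $V<\infty$.
\end{theorem}

\begin{corollary}\label{cor:osc}
Fix $0\le\eps<1$. Under the hypotheses of Theorem~\ref{th:main}, the sequence $R_n(\eps)$ converges if and only if the source is not rational.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:osc}.
\end{IEEEproof}

\begin{remark}\label{rem:SV}
For a nonlattice source, Theorem~\ref{th:main} gives
\[
L^*(0\mid X^n)=nH-\tfrac12\log(2\pi\e nV)+\log\log\e-\tfrac12+\oo(1),
\]
where $\log\log\e-\frac12\approx0.029$. The formula of \cite{SV}, as quoted in \cite{KV,KPV}, is $nH-\frac12\log(8\pi\e nV)+\oo(1)$, which is about $1.029$ bits smaller. One can check directly that this value is too small. Let $\ell_n$ be the length of the optimal zero-error codeword. There are $2^j$ strings of length $j$, so the maximum entropy bound for integer-valued r.v.'s gives
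\[
nH\le\E[\ell_n]+H(\ell_n)\le\E[\ell_n]+\tfrac12\log\big(2\pi\e(\operatorname{Var}\ell_n+\tfrac1{12})\big).
\]
Since $\operatorname{Var}\ell_n\sim nV$ (see \cite{KV}, or \eqref{eq:L2} below), we get $L^*(0\mid X^n)\ge nH-\frac12\log(2\pi\e nV)-\oo(1)$.
\end{remark}

The next theorem shows that neither the hypotheses nor the remainder in Theorem~\ref{th:main} can be improved.

\begin{theorem}\label{th:sharp}
The following statements hold.
\begin{enumerate}
\item[(a)] If $V=\infty$, then $R_n(0)\to-\infty$.
\item[(b)] If $V<\infty$, then $\sup_{\eps}|R_n(\eps)|=\OO(\Delta_n)$. If moreover $T=\infty$, then $\Delta_n\to\infty$ and, for any distinct $\eps_1,\eps_2\in(0,1)$,
\[
\liminf_{n\to\infty}\frac{|R_n(\eps_1)|+|R_n(\eps_2)|}{\Delta_n}>0.
\]
\item[(c)] The source $P_X(k)\propto1/(k\log^4k)$, $k\ge2$, has $V<\infty$ and $T=\infty$. It satisfies $R_n(\eps)=(A\,\gG(\eps)+\oo(1))\log n$ for a constant $A>0$, and $R_n(1/2)=\OO(1)$. Thus two values of $\eps$ are needed in (b).
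\item[(d)] For every $0\le\eps<1$ and every positive sequence $r_n\to0$, there is a Bernoulli source for which the $\oo(1)$ term in \eqref{eq:main} is not $\OO(r_n)$.
\end{enumerate}
\end{theorem}

By part (b), when $V<\infty$, the expansion \eqref{eq:SYT} holds for all $\eps$ with remainder $\oo(\log n)$ if and only if $\Delta_n=\oo(\log n)$. Likewise, \eqref{eq:KPV} holds for all $\eps$ if and only if $\Delta_n=\OO(\log n)$.

Our last result needs no product structure. For a discrete r.v.\ $Y$ and $k\in\mathbb{Z}$, define the \emph{cell} $I_k\coloneqq\{u:k\le q(u)<k+1\}$, which is an interval, and let
\[
\lambda_k(\eps)\coloneqq|I_k\cap(0,1-\eps)|,\qquad\mathcal{H}_\eps(Y)\coloneqq-\sum_k\lambda_k(\eps)\log\lambda_k(\eps).
\]
We abbreviate $\lambda_k(0)$ to $\lambda_k$. Note that $\mathcal{H}_0(Y)$ is the entropy of $\lfloor\iota(Y)\rfloor$.

\begin{theorem}\label{th:oneshot}
For every discrete r.v.\ $Y$ of finite entropy and every $0\le\eps\le1$,
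\begin{equation}
-\log(4\e)\le L^*(\eps\mid Y)-\Lambda(\eps\mid Y)+\mathcal{H}_\eps(Y)\le2.\label{eq:one1}
\end{equation}
Furthermore, let $\mu\in\mathbb{R}$ and $\sigma\ge1$, and let $w\coloneqq\int_0^1|q(u)-\mu-\sigma\Phi^{-1}(u)|\dd u$ be the Wasserstein distance between the law of $\iota(Y)$ and $\mathcal{N}(\mu,\sigma^2)$. Then
\begin{equation}
\big|L^*(\eps\mid Y)-(1-\eps)\mu+\sigma\fG(\eps)+(1-\eps)\log\sigma\big|\le w+\log(w+2)+6.\label{eq:one2}
\end{equation}
\end{theorem}

\begin{remark}
Let $Y=(X_1,\dots,X_n)$ have independent components, and let $\mu$ and $\sigma^2\ge1$ be the mean and variance of $\iota(Y)$. Goldstein's mean central limit theorem \cite{Gol} states that $w\le\sigma^{-2}\sum_i\E|\iota(X_i)-H(X_i)|^3$. In the i.i.d.\ case this reads $w\le\E|\iota(X)-H|^3/V$, so \eqref{eq:one2} is an explicit form of \eqref{eq:SYT} for all $\eps$ and all $n\ge1/V$.

Next, consider a bounded stationary sequence with mean $H$ and asymptotic variance $V>0$ whose strong mixing coefficients decay exponentially. By Dedecker and Rio \cite{DR}, its partial sums stay within bounded Wasserstein distance of $\mathcal{N}(nH,nV)$. For a stationary, irreducible, aperiodic Markov chain on a finite alphabet, $\iota(X^n)$ differs by a bounded amount from such a sum, namely $-\sum_{i=1}^n\log P(X_i\mid X_{i-1})$. Hence \eqref{eq:SYT} holds for these chains, uniformly in $\eps$, with $H$ and $V$ the entropy and varentropy rates, provided that $V>0$.
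\end{remark}

The plan for Theorem~\ref{th:main} is as follows. By \eqref{eq:L}, the limit $L^*$ is the sum of $\Lambda$, the integral of $\log\beta_n$, and a rounding term. Local limit theorems describe the last two parts for $u$ away from $0$ and $1$. A counting argument shows that $\log(\sigma_n\beta_n)$ is bounded in $L^2(0,1)$. This makes the endpoints negligible, and it replaces the large deviations analysis of \cite{SYT}. We expand $\Lambda$ through its Legendre transform, on which the lattice structure has no effect at the required accuracy.

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:sharp}}\label{sec:proof}

\subsection{Two Expansions Under Finite Varentropy}

\begin{lemma}\label{lem:rank}
If $V<\infty$, then, uniformly in $0\le\eps\le1$,
\begin{align*}
L^*(\eps\mid X^n)&=\Lambda(\eps\mid X^n)+(1-\eps)\Big(c(d)-\frac12\log(4\pi\e nV)\Big)\\
&\qquad-\frac{\log\e}{2}\gG(\eps)+\Theta_\eps(nb-\log\sigma_n)+\oo(1).
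\end{align*}
\end{lemma}
\begin{IEEEproof}
See Section~\ref{sec:rankproof}.
\end{IEEEproof}

Define
\[
K(z,x)\coloneqq\int_0^1(1-s)\big(\varphi(z-sx)-\varphi(z)\big)\dd s,\qquad A_n(z)\coloneqq\E\big[W^2K(z,W/\sqrt n)\big],
\]
and $A_n(\pm\infty)\coloneqq0$. Since $|K(z,x)|\le\min\{|x|,1\}$, we have $\sqrt n\,|A_n(z)|\le\Delta_n$.

\begin{lemma}\label{lem:cutoff}
If $V<\infty$, then, uniformly in $0\le\eps\le1$,
\[
\Lambda(\eps\mid X^n)=n(1-\eps)H-\sigma_n\fG(\eps)-\sigma_nA_n\big(\Phi^{-1}(1-\eps)\big)+\oo(\Delta_n).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cutoff}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:main}}

As $\Lambda(0\mid X^n)=nH$, the claim for $\eps=0$ is contained in Lemma~\ref{lem:rank}. By Taylor's theorem,
$K(z,x)=\frac16z\varphi(z)\,x\,\mathbf{1}\{|x|\le1\}+\OO(\min\{x^2,1\})$
with an absolute implied constant. Therefore, uniformly in $\eps$,
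\begin{equation}
-\sigma_nA_n\big(\Phi^{-1}(1-\eps)\big)=\frac{\sqrt V}{6}\gG(\eps)\,\E\big[W^3;|W|\le\sqrt n\big]+\OO\Big(\sqrt n\,\E\big[W^2\min\{W^2/n,1\}\big]\Big).\label{eq:taylor}
\end{equation}
Suppose that $\E|W|^3<\infty$. The r.v.\ $\sqrt n\,W^2\min\{W^2/n,1\}$ is at most $|W|^3$ and tends to zero. By dominated convergence, \eqref{eq:taylor} converges uniformly to $T\gG(\eps)/(6V)$. Since $\Delta_n$ is bounded, Lemmas~\ref{lem:rank} and~\ref{lem:cutoff} give \eqref{eq:main}.\hfill\IEEEQEDhere

\subsection{Proof of Theorem~\ref{th:sharp}}

We prove parts (a) and (b) here, and parts (c) and (d) in Appendix~\ref{app:ex}.

(a) Let $\chi$ be the characteristic function of $\iota(X)$, and let $X'$ be an independent copy of $X$. Then $1-|\chi(s)|^2=\E[1-\cos(s(\iota(X)-\iota(X')))]$. As $V=\infty$, Fatou's lemma gives $(1-|\chi(s)|^2)/s^2\to\infty$ as $s\to0$. Hence $|\chi(s)|\le\e^{-s^2}$ on some interval $[-a,a]$ with $0<a\le1$, and $|\chi(t/\sqrt n)|^n\to0$ for every $t\ne0$. Esseen's concentration inequality \cite[Ch.~III]{Pet} gives the first step below, with an absolute constant $C$, and dominated convergence gives the last:
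\[
\sup_x\PP\{x\le\iota_n\le x+1\}\le\frac Ca\int_{-a}^a|\chi(s)|^n\dd s=\frac{C}{a\sqrt n}\int_{|t|\le a\sqrt n}|\chi(t/\sqrt n)|^n\dd t=\oo(n^{-1/2}).
\]
Thus $\mathcal{H}_0(X^n)-\frac12\log n\to\infty$, and \eqref{eq:one1} yields $R_n(0)\to-\infty$.

(b) By Lemmas~\ref{lem:rank} and~\ref{lem:cutoff}, uniformly in $\eps$,
\begin{equation}
R_n(\eps)=-\sigma_nA_n\big(\Phi^{-1}(1-\eps)\big)+\oo(\Delta_n)+\OO(1).\label{eq:RA}
\end{equation}
This proves the upper bound. Now let $T=\infty$, so that $\Delta_n\to\infty$. For $x>0$, put
\[
\kappa(z,x)\coloneqq\frac{K(z,x)}{\varphi(z)\min\{x,1\}}=\frac1{\min\{x,1\}}\int_0^1(1-s)\big(\e^{szx-s^2x^2/2}-1\big)\dd s.
\]
This function extends continuously to $x\in[0,\infty]$, with $\kappa(z,0)=z/6$ and $\kappa(z,\infty)=-1/2$. For each $0\le x<\infty$ it is strictly increasing in $z$.

Let $z_j=\Phi^{-1}(1-\eps_j)$, labeled so that $z_1<z_2$. Choose $x_0<\infty$ with $\kappa(z_1,\cdot)<0$ on $[x_0,\infty]$. On $[0,x_0]$, the difference $\kappa(z_2,\cdot)-\kappa(z_1,\cdot)$ has a positive minimum. So for small $\eta>0$, the function $\kappa(z_2,\cdot)-(1+\eta)\kappa(z_1,\cdot)$ is positive on all of $[0,\infty]$. By compactness it is at least some $c_1>0$.

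Since $W\ge-H/\sqrt V$, the event $\{W<0\}$ contributes only $\OO(1)$ to $\sqrt nA_n(z_j)$ and to $\Delta_n$. Consequently,
\[
\sqrt n\Big(\frac{A_n(z_2)}{\varphi(z_2)}-(1+\eta)\frac{A_n(z_1)}{\varphi(z_1)}\Big)\ge c_1\Delta_n-\OO(1).
\]
Together with \eqref{eq:RA}, this proves the lower bound.\hfill\IEEEQEDhere

\section{The Rank of a Source Sequence}\label{sec:rank}

\subsection{One-Shot Estimates}

The function $G(u)\coloneqq\int_0^u2^{q(v)}\dd v$ is increasing and satisfies $G(p_1+\dots+p_k)=k$. Hence
\begin{equation}
\gamma(u)=\lceil G(u)\rceil.\label{eq:G}
\end{equation}

\begin{lemma}\label{lem:cell}
For $u\in I_k$, we have
$\frac12(u-\inf I_k)\le\beta(u)\le\bar\beta_k\coloneqq\sum_{j\ge0}2^{1-j}\lambda_{k-j}$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:G}, $\gamma(u)\ge2^k(u-\inf I_k)$. At most $2^{j+1}\lambda_j$ outcomes have information density in $[j,j+1)$, so $\gamma(u)\le\sum_{j\le k}2^{j+1}\lambda_j$. Multiply both bounds by $2^{-q(u)}\in(2^{-k-1},2^{-k}]$.
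\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:oneshot}}

We may assume that $\eps<1$. The quantity $\mathcal{H}_\eps=\mathcal{H}_\eps(Y)$ is finite because $\iota(Y)$ has a finite mean. The lower bound in Lemma~\ref{lem:cell} gives
\[
\int_0^{1-\eps}\log\beta(u)\dd u\ge\sum_k\int_0^{\lambda_k(\eps)}\log\frac v2\dd v=-\mathcal{H}_\eps-(1-\eps)\log(2\e).
\]
Since $\sum_k\bar\beta_k=4$, the upper bound and the log-sum inequality give
\[
\int_0^{1-\eps}\log\beta(u)\dd u\le\sum_k\lambda_k(\eps)\log\bar\beta_k\le-\mathcal{H}_\eps+(1-\eps)\log\frac4{1-\eps}\le-\mathcal{H}_\eps+2.
\]
The floor in \eqref{eq:L} subtracts between $0$ and $1$, which proves \eqref{eq:one1}.

By \eqref{eq:gauss}, $|\Lambda(\eps\mid Y)-(1-\eps)\mu+\sigma\fG(\eps)|\le w$. As $\log(8\e^2)<6$, the bound \eqref{eq:one2} follows from \eqref{eq:one1} once we show that
\begin{equation}
-\log(2w+2)\le\mathcal{H}_\eps-(1-\eps)\log\sigma\le\log\big(2\e(w+2)\big).\label{eq:Hbound}
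\end{equation}
The function $q_{\mathrm G}\coloneqq\mu+\sigma\Phi^{-1}$ has slope at least $2\sigma$, so
\[
\frac{\sigma\lambda_k^2}{2}\le\int_{I_k}\Big|q_{\mathrm G}-k-\frac12\Big|\le\int_{I_k}|q_{\mathrm G}-q|+\frac{\lambda_k}{2}.
\]
Summing over $k$ gives $\sigma\sum_k\lambda_k^2\le2w+1$. By Jensen's inequality,
\[
(1-\eps)\log\sigma-\mathcal{H}_\eps=\sum_k\lambda_k(\eps)\log(\sigma\lambda_k(\eps))\le\sum_k\lambda_k\log(1+\sigma\lambda_k)\le\log(2w+2).
\]
For the other inequality, let $s=\sigma(w+2)$, $f(x)=\lambda_{\lfloor x\rfloor}(\eps)$, and $g(x)=\e^{-|x-\mu|/s}/(2s)$. Then $\int f=1-\eps$, $\int g=1$, and $\int|x-\mu|f(x)\dd x\le\frac12+w+\sigma\le s$. Integrating $f\ln(g/f)\le g-f$ yields
\[
\mathcal{H}_\eps\ln2\le(1-\eps)\ln(2s)+1+\eps\le(1-\eps)\ln\sigma+\ln(2w+4)+1,
\]
where we used $\ln(2w+4)>1$. This proves \eqref{eq:Hbound}.\hfill\IEEEQEDhere

\subsection{Proof of Lemma~\ref{lem:rank}}\label{sec:rankproof}

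Take $n$ so large that $\sigma_n\ge1$, and define
\begin{align*}
h_n(u)&\coloneqq\lfloor\log\gamma_n(u)\rfloor-q_n(u)+\log\sigma_n+\tfrac12=\log(\sigma_n\beta_n(u))+\psi\big(q_n(u)+\log\beta_n(u)\big),\\
\bar h_n(u)&\coloneqq\log\fG(u)+c(d)+\theta\big(nb-\log\sigma_n+\log\fG(u)\big).
\end{align*}
By \eqref{eq:gauss}, \eqref{eq:L}, and \eqref{eq:Theta}, the lemma asserts that $\int_0^{1-\eps}(h_n-\bar h_n)\to0$ uniformly in $\eps$.

\emph{Step 1: Removing the endpoints.}
Lemma~\ref{lem:cell} and \eqref{eq:C0} give $\sigma_n\beta_n\le4C_0$. Let $t\ge0$. By Chebyshev's inequality, the set where $|q_n-nH|>2^{t/3}\sigma_n$ has measure at most $2^{-2t/3}$. Its complement is covered by at most $4\cdot2^{t/3}\sigma_n$ cells. By Lemma~\ref{lem:cell}, the set where $\sigma_n\beta_n\le2^{-t}$ meets each cell in measure at most $2^{1-t}/\sigma_n$. Thus
\[
\big|\{u:\log(\sigma_n\beta_n(u))\le-t\}\big|\le9\cdot2^{-2t/3}.
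\]
Since $\psi$ and $\theta$ are bounded and $\log\fG\in L^2(0,1)$, we obtain
\begin{equation}
\sup_n\int_0^1(h_n^2+\bar h_n^2)<\infty.\label{eq:L2}
\end{equation}
By the Cauchy--Schwarz inequality, $\int_E|h_n-\bar h_n|=\OO(|E|^{1/2})$ uniformly in $n$ and in the measurable set $E$. The primitives of $h_n-\bar h_n$ are therefore equicontinuous on $[0,1]$, and it suffices to prove that
\begin{equation}
\int_J(h_n-\bar h_n)\to0\quad\text{for each compact interval }J\subset(0,1).\label{eq:goal}
\end{equation}
Fix $J$ and a compact interval $J'\subset(0,1)$ whose interior contains $J$. All $\oo(1)$ terms below are uniform on $J'$.

\emph{Step 2: Local behavior of the rank.}
Let $u\in J'$ and $x=q_n(u)$. By the central limit theorem, $\varphi((x-nH)/\sigma_n)=\fG(u)+\oo(1)$, and $\fG$ is bounded away from zero on $J'$. Since $x\ge nb$, \eqref{eq:G} gives
\[
\sigma_n\beta_n(u)=\sigma_n\E[2^{\iota_n-x};\iota_n<x]+\sigma_n\big(u-\PP\{\iota_n<x\}\big)+\OO(\sigma_n2^{-nb}).
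\]
By \eqref{eq:C0}, the event $\{\iota_n<x-M\}$ contributes at most $2^{1-M}C_0$ to the first term. On $[x-M,x)$ we apply Lemma~\ref{lem:llt}, in the nonlattice case after approximating $s\mapsto2^s$ uniformly on $[-M,0]$ by step functions. We let $n\to\infty$ and then $M\to\infty$.

In the nonlattice case, the first term is $\fG(u)\int_{-\infty}^02^s\dd s+\oo(1)=\fG(u)\log\e+\oo(1)$. The second lies between $0$ and $\sigma_n\PP\{\iota_n=x\}=\oo(1)$. So
\begin{equation}
\log(\sigma_n\beta_n(u))=\log\fG(u)+c(0)+\oo(1).\label{eq:locnon}
\end{equation}
In the lattice case, let $v=(u-\PP\{\iota_n<x\})/\PP\{\iota_n=x\}$ be the relative position of $u$ in the interval $\{q_n=x\}$. The first term is $d\fG(u)\sum_{j\ge1}2^{-jd}+\oo(1)$, and the second is $vd\fG(u)+\oo(1)$. So
\begin{equation}
\log(\sigma_n\beta_n(u))=\log\fG(u)+\xi_d(v)+\oo(1).\label{eq:loclat}
\end{equation}

\emph{Step 3: Averaging the rounding term.}
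If r.v.'s $\zeta_n$ converge in law to an r.v.\ $\zeta$ without atoms, then
\begin{equation}
\sup_y\big|\E\psi(y+\zeta_n)-\E\psi(y+\zeta)\big|\to0.\label{eq:saw}
\end{equation}
Indeed, by periodicity and compactness it is enough to consider sequences $y_n\to y$, and $\psi$ is bounded and almost surely continuous at $y+\zeta$. We apply \eqref{eq:saw} along arbitrary sequences of intervals $I$, so the resulting estimates are uniform in $I$.

Suppose that the source is nonlattice. Let $I=I_k\subset J'$ be a nonempty cell, and let $U$ be uniform on $I$. Since $|I|\le C_0/\sigma_n$, \eqref{eq:locnon} shows that $\log\beta_n$ is constant on $I$ up to $\oo(1)$. By Lemma~\ref{lem:llt}, $q_n(U)-k$ converges in law to the uniform distribution on $[0,1]$. As $\psi$ has mean zero, \eqref{eq:saw} gives $\E\psi(q_n(U)+\log\beta_n(U))=\oo(1)$. Hence $\int_I(h_n-\bar h_n)=\oo(|I|)$. The cells that meet $J$ lie in $J'$ for large $n$, and their union exceeds $J$ by a set of measure $\OO(1/\sigma_n)$. Summing over these cells and using \eqref{eq:L2} proves \eqref{eq:goal}.

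Suppose that the source is lattice. The function $\vartheta(y)\coloneqq\int_0^1\psi(y+\xi_d(v))\dd v$ is continuous, with period $1$ and mean zero. Let $I=\{q_n=x\}\subset J'$ be nonempty and let $u_I\in I$. By \eqref{eq:loclat} and \eqref{eq:saw},
\begin{equation}
\frac1{|I|}\int_Ih_n=\log\fG(u_I)+c(d)+\vartheta\big(x-\log\sigma_n+\log\fG(u_I)\big)+\oo(1).\label{eq:atom}
\end{equation}
Next,
\[
\eta_N\coloneqq\sup_y\Big|\frac1N\sum_{j=0}^{N-1}\vartheta(y+jd)-\theta(y)\Big|\to0\qquad(N\to\infty).
\]
For irrational $d$ this is Weyl's equidistribution theorem. For rational $d$, the points $jd$ run periodically through the multiples of $1/m$ modulo $1$, and the claim follows from Hermite's identity $\sum_{j=0}^{m-1}\psi(y+j/m)=\psi(my)$. In both cases, $\theta(x+y)=\theta(nb+y)$ for $x\in nb+d\mathbb{Z}$.

Fix $N$, and group the intervals $\{q_n=x\}$ into blocks of $N$ consecutive lattice points $x$. Each block $B$ has length $\OO(1/\sigma_n)$. If $B\subset J'$ is nonempty, then $\log\fG$ varies by $\oo(1)$ on $B$, and by Lemma~\ref{lem:llt} each of its $N$ intervals has length $(1+\oo(1))|B|/N$. So \eqref{eq:atom} gives $|\int_B(h_n-\bar h_n)|\le(\eta_N+\oo(1))|B|$. Summing as before, we get $\limsup_n|\int_J(h_n-\bar h_n)|\le\eta_N$. Letting $N\to\infty$ proves \eqref{eq:goal}.\hfill\IEEEQEDhere

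\section{Concluding Remarks and Future Works}\label{sec:end}

We have determined $L^*(\eps\mid X^n)$ up to $\oo(1)$ for memoryless sources, uniformly in $\eps$ and under necessary moment conditions. The two conditions have separate roles. Finite varentropy governs the saving $\frac{1-\eps}{2}\log n$ of $L^*$ over $\Lambda$, whereas the third moment enters only through the Gaussian approximation of $\Lambda$.

For Markov sources we obtained the third-order term but not the constant. Another open direction is variable-length lossy compression, for which \cite{KPV} leaves a remainder $\OO(\log n)$. Tan \cite{Tan} recently found the third-order term of the fixed-length lossy problem. A lossy analogue of \eqref{eq:L2} would be a natural tool for transferring that result to average lengths.

\appendices

\section{Proof of Lemma~\ref{lem:cutoff}}\label{app:cutoff}

Let $\delta_n\coloneqq\Delta_n/\sqrt n=\E[W^2\min\{|W|/\sqrt n,1\}]$, so that $\Delta_1/\sqrt n\le\delta_n\to0$. Let $W_n\coloneqq(\iota_n-nH)/\sigma_n$, and let $Z$ be standard Gaussian. Put $\Psi_n(z)\coloneqq\E(z-W_n)^+$ and $\Psi(z)\coloneqq\E(z-Z)^+$. We first show that
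\begin{equation}
\sup_z|\Psi_n(z)-\Psi(z)-A_n(z)|=\OO(\delta_n^2)+\oo(n^{-1/2})=\oo(\delta_n).\label{eq:stop}
\end{equation}

In this appendix, $\chi$ denotes the characteristic function of $W$. From $y^+=(y+|y|)/2$, the identity $|y|=\pi^{-1}\int_{\mathbb{R}}(1-\cos ty)t^{-2}\dd t$, and $\E W_n=\E Z=0$, we get
\[
\Psi_n(z)-\Psi(z)=\frac1{2\pi}\int_{\mathbb{R}}\e^{-\ii tz}\,\frac{\e^{-t^2/2}-\chi(t/\sqrt n)^n}{t^2}\dd t.
\]
By Taylor's formula with integral remainder,
\[
\rho_n(t)\coloneqq n\big(\chi(t/\sqrt n)-1\big)+\frac{t^2}2=-t^2\,\E\Big[W^2\int_0^1(1-s)\big(\e^{\ii stW/\sqrt n}-1\big)\dd s\Big].
\]
Hence $|\rho_n(t)|\le t^2(1+|t|)\delta_n$. Fourier inversion for $\varphi$ gives $A_n(z)=-\frac1{2\pi}\int\e^{-\ii tz-t^2/2}\rho_n(t)t^{-2}\dd t$. The left side of \eqref{eq:stop} is therefore at most
\begin{equation}
\int_{\mathbb{R}}\big|\chi(t/\sqrt n)^n-\e^{-t^2/2}(1+\rho_n(t))\big|\,t^{-2}\dd t.\label{eq:fint}
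\end{equation}

Choose $0<a\le1$ such that $|\ln\chi(s)+s^2/2|\le s^2/4$ for $|s|\le a$. For $|t|\le a\sqrt n$, let $\tilde\rho_n(t)\coloneqq n\ln\chi(t/\sqrt n)+t^2/2$, so that $|\tilde\rho_n(t)|\le t^2/4$. Since $|\chi(s)-1|\le s^2/2$, and $|\ln(1+y)-y|\le|y|^2$ for $|y|\le\frac12$, we also have $|\tilde\rho_n(t)-\rho_n(t)|\le t^4/n$. Using $|\e^y-1-y|\le|y|^2\e^{|y|}$, we bound the integrand of \eqref{eq:fint} on this range by
\[
t^{-2}\e^{-t^2/4}\big(|\tilde\rho_n(t)|^2+t^4/n\big)=\OO\big((1+t^6)\,\e^{-t^2/4}(\delta_n^2+n^{-1})\big).
\]
This range thus contributes $\OO(\delta_n^2)$. On $|t|>a\sqrt n$, the terms containing $\e^{-t^2/2}$ contribute an exponentially small amount. The remaining term contributes
\[
n^{-1/2}\int_{|s|>a}|\chi(s)|^ns^{-2}\dd s=\oo(n^{-1/2})
\]
by dominated convergence, because $|\chi|<1$ outside a countable set, whether or not the source is lattice. This proves \eqref{eq:stop}.

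Let $z_n(u)\coloneqq(q_n(u)-nH)/\sigma_n$ be the quantile function of $W_n$. For $0<u<1$ and all $z$, we have $\Psi_n(z)\ge\int_0^u(z-z_n(v))\dd v$, with equality at $z=z_n(u)$. This gives the standard variational formula
\[
\int_0^uz_n(v)\dd v=\max_z\{uz-\Psi_n(z)\}.
\]
Likewise $-\fG(u)=\max_z\{uz-\Psi(z)\}$, with the maximum at $\Phi^{-1}(u)$. Inserting each maximizer into the other problem, we obtain
\begin{equation}
(\Psi_n-\Psi)(z_n(u))\le-\fG(u)-\int_0^uz_n(v)\dd v\le(\Psi_n-\Psi)(\Phi^{-1}(u)).\label{eq:sand}
\end{equation}

It remains to compare the two ends of \eqref{eq:sand}. We have $|\partial_zK(z,x)|\le\min\{|x|,1\}$, so $A_n/\delta_n$ is $1$-Lipschitz. For $|z|\ge2$ and $x\ne0$,
\[
\frac{|K(z,x)|}{\min\{|x|,1\}}\le
\begin{cases}
\sup_{|y|\ge|z|/2}\big(\varphi(y)+|\varphi'(y)|\big)&\text{if }|x|\le|z|/2,\\
2/|z|+\varphi(z)&\text{if }|x|>|z|/2,
\end{cases}
\]
where the second case uses $\int_0^1\varphi(z-sx)\dd s\le1/|x|$. So $A_n(z)/\delta_n\to0$ as $|z|\to\infty$, uniformly in $n$. It follows that the functions $(A_n\circ\Phi^{-1})/\delta_n$ are equicontinuous on $[0,1]$. By the central limit theorem,
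\[
\sup_u|\Phi(z_n(u))-u|\le\sup_z|\PP\{W_n\le z\}-\Phi(z)|\to0.
\]
Hence $A_n(z_n(u))=A_n(\Phi^{-1}(u))+\oo(\delta_n)$ uniformly in $u$. By \eqref{eq:stop}, the middle of \eqref{eq:sand} equals $A_n(\Phi^{-1}(u))+\oo(\delta_n)$ uniformly. Multiplying by $\sigma_n$ and setting $u=1-\eps$ proves the lemma for $0<\eps<1$. At $\eps\in\{0,1\}$ it holds with zero remainder.\hfill\IEEEQEDhere

\section{Proof of Corollary~\ref{cor:osc}}\label{app:osc}

If the source is not rational, then $R_n(\eps)\to\Gamma(\eps)$. Suppose that it is rational. For every $\eta>0$, the set of $n$ for which $nb$ is within $\eta$ of $m^{-1}\mathbb{Z}$ has bounded gaps. Along this set, $\log\sigma_n$ tends to infinity with vanishing increments. Hence every real number is a limit point of $nb-\log\sigma_n$ modulo $1/m$. It suffices to show that the continuous function $\Theta_\eps$ is not constant.

For $j\ne0$, put $\tau=2\pi jm\log\e$ and $a=1/(2^d-1)$. The coefficient of $\e^{2\pi\ii jmy}$ in the Fourier series of $\Theta_\eps$ is
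\[
\frac1{2\pi\ii jm}\int_0^1\big(d(v+a)\big)^{\ii\tau}\dd v\int_0^{1-\eps}\fG(u)^{\ii\tau}\dd u.
\]
Since $((1+a)/a)^{\ii\tau}=\e^{2\pi\ii jmd}=1$, the first integral equals $(da)^{\ii\tau}/(1+\ii\tau)\ne0$. If $\Theta_\eps$ were constant, the second integral would vanish for every $j\ne0$. Then $-\log\fG(U)$, with $U$ uniform on $(0,1-\eps)$, would be uniformly distributed modulo $1/m$.

This r.v.\ is an increasing affine function of $Z^2$, where $Z$ is a standard Gaussian r.v.\ conditioned on $Z<z\coloneqq\Phi^{-1}(1-\eps)$. The density of $Z^2$ at $y>0$ is proportional to
\[
y^{-1/2}\e^{-y/2}\big(\mathbf{1}\{\sqrt y<z\}+\mathbf{1}\{-\sqrt y<z\}\big).
\]
It is supported on a half-line and strictly decreasing there. Any periodization of it is strictly decreasing over one period, and hence is not uniform. This contradiction completes the proof.\hfill\IEEEQEDhere

\section{Proof of Parts (c) and (d) of Theorem~\ref{th:sharp}}\label{app:ex}

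(c) Here $-\log P_X(k)\sim\log k$, and $\PP\{X>k\}$ is asymptotic to a positive multiple of $(\log k)^{-3}$. Thus $\PP\{W>t\}\sim c_2t^{-3}$ for some $c_2>0$, and $W$ is bounded below. It follows that $\E[W^3;|W|\le\sqrt n]\sim\frac32c_2\ln n$, that $\Delta_n=\OO(\log n)$, and that the error term in \eqref{eq:taylor} is $\OO(1)$. The first claim follows from \eqref{eq:taylor} and \eqref{eq:RA}.

For $\eps=1/2$ we use the notation of Appendix~\ref{app:cutoff}, with $\delta_n=\OO(n^{-1/2}\log n)$. The concave function $z/2-\Psi(z)$ has a nondegenerate maximum at $0$, and $\sup_z|\Psi_n(z)-\Psi(z)|=\OO(\delta_n)$. So the maximizer $z_n(1/2)$ of $z/2-\Psi_n(z)$ is $\OO(\delta_n^{1/2})$, and
\[
A_n(z_n(1/2))-A_n(0)=\OO(\delta_n^{3/2})=\oo(n^{-1/2}).
\]
By \eqref{eq:stop} and \eqref{eq:sand}, Lemma~\ref{lem:cutoff} holds at $\eps=1/2$ with remainder $\oo(1)$. Since $\gG(1/2)=0$, \eqref{eq:taylor} gives $\sigma_nA_n(0)=\OO(1)$. Lemma~\ref{lem:rank} now yields $R_n(1/2)=\OO(1)$.

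(d) The Bernoulli source with parameter $p\in(0,1/2)$ has span $d=\log((1-p)/p)$. Let $E_n(p)\coloneqq R_n(\eps)-\Gamma(\eps)$ for this source. By \eqref{eq:L}, $L^*(\eps\mid X^n)=\sum_{j=1}^n(1-\eps-s_j)^+$, where $s_j$ is the sum of the $2^j-1$ largest masses of $X^n$. Hence $E_n$ is continuous in $p$, and the sets
\[
\mathcal{O}_N\coloneqq\{p:|E_n(p)|>Nr_n\text{ for some }n\ge N\}
\]
are open. By Corollary~\ref{cor:osc}, each of them contains the countable dense set of all $p$ with rational $d$. By Baire's theorem, $\bigcap_N\mathcal{O}_N$ is uncountable, so it contains some $p$ with irrational $d$. For this $p$, the $\oo(1)$ term in \eqref{eq:main} is $E_n(p)$, and $\limsup_n|E_n(p)|/r_n=\infty$.\hfill\IEEEQEDhere

\begin{thebibliography}{99}
\bibitem{SV} W.~Szpankowski and S.~Verd\'u, ``Minimum expected length of fixed-to-variable lossless compression without prefix constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~7, 2011.
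\bibitem{KY} H.~Koga and H.~Yamamoto, ``Asymptotic properties on codeword lengths of an optimal FV code for general sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.
\bibitem{KPV} V.~Kostina, Y.~Polyanskiy, and S.~Verd\'u, ``Variable-length compression allowing errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, 2015. arXiv:1402.0608.
\bibitem{SYT} Y.~Sakai, R.~C.~Yavas, and V.~Y.~F.~Tan, ``Third-order asymptotics of variable-length compression allowing errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021. arXiv:2007.05147.
\bibitem{Szp} W.~Szpankowski, ``A one-to-one code and its anti-redundancy,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.
\bibitem{Str} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962, pp.~689--723.
\bibitem{Hay} M.~Hayashi, ``Semi-finite length analysis for information theoretic tasks,'' arXiv:1811.00262, 2018.
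\bibitem{KV} I.~Kontoyiannis and S.~Verd\'u, ``Optimal lossless data compression: Non-asymptotics and asymptotics,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, 2014. Preprint version: arXiv:1212.2668.
\bibitem{Wyn} A.~D.~Wyner, ``An upper bound on the entropy series,'' \emph{Inf. Control}, vol.~20, 1972.
\bibitem{AO} N.~Alon and A.~Orlitsky, ``A lower bound on the expected length of one-to-one codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~5, 1994.
\bibitem{Ess} C.-G.~Esseen, ``On mean central limit theorems,'' \emph{Kungl. Tekn. H\"ogsk. Handl. Stockholm}, no.~121, 1958.
\bibitem{Ibr} I.~A.~Ibragimov, ``On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables,'' \emph{Theory Probab. Appl.}, vol.~11, 1966.
\bibitem{Hall} P.~Hall, \emph{Rates of Convergence in the Central Limit Theorem}. Pitman, 1982.
\bibitem{Pet} V.~V.~Petrov, \emph{Sums of Independent Random Variables}. Springer, 1975.
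\bibitem{Sto} C.~Stone, ``A local limit theorem for nonlattice multi-dimensional distribution functions,'' \emph{Ann. Math. Statist.}, vol.~36, 1965.
\bibitem{Gol} L.~Goldstein, ``Bounds on the constant in the mean central limit theorem,'' \emph{Ann. Probab.}, vol.~38, no.~4, 2010.
\bibitem{DR} J.~Dedecker and E.~Rio, ``On mean central limit theorems for stationary sequences,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~44, no.~4, pp.~693--726, 2008.
\bibitem{Tan} V.~Y.~F.~Tan, ``Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources,'' arXiv:2611.13573, 2026.
\end{thebibliography}

\end{document}
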